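\documentclass[11pt,a4paper]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumitem,hyperref}

\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\IBr}{\operatorname{IBr}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\N}{\operatorname{N}}
\newcommand{\C}{\operatorname{C}}
\newcommand{\Z}{\operatorname{Z}}
\newcommand{\Op}{\operatorname{O}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\FF}{\mathbb F}
\newcommand{\bG}{\mathbf G}
\newcommand{\bL}{\mathbf L}
\newcommand{\bT}{\mathbf T}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theo}{Theorem}
\newtheorem{conj}[theo]{Conjecture}
\newtheorem{cor}[theo]{Corollary}
\renewcommand{\thetheo}{\Alph{theo}}
\numberwithin{equation}{section}

\begin{document}

\title[Character heights and Dade's conjecture]{Character heights and Dade's conjecture for defect groups with derived subgroup of order two}
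\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the number of characters of each height in every $2$-block whose defect group has derived subgroup of order two. This covers all extraspecial defect groups. We deduce Dade's projective conjecture and Robinson's ordinary weight conjecture for these blocks.
\end{abstract}

\maketitle

The Alperin--McKay conjecture predicts that the number of height zero characters in an $\ell$-block of a finite group $G$ can be computed in an $\ell$-local subgroup. Dade \cite{Da94} extended this prediction to all heights. In the notation of Section~\ref{Notation} his conjecture reads as follows.

\begin{conj}[Dade's projective conjecture]\label{Dade}
Let $Z\leq \Z(G)$ be an $\ell$-subgroup, $\lambda\in\Irr(Z)$, and $B$ an $\ell$-block of $G$ whose defect groups properly contain $Z$. Then for every $j\geq 0$,
$$\sum_{\sigma\in\cN(G,Z)/G}(-1)^{|\sigma|}\,k^j(B_{G_\sigma}\mid\lambda)=0.$$
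\end{conj}

Sp\"ath \cite{Sp13} reduced the Alperin--McKay conjecture to an inductive condition on simple groups. Brough and Ruhstorfer \cite{BR} checked it in types $B$ and $C$ over fields of odd order for $\ell\geq5$, and Ruhstorfer \cite{Ru25} completed its verification for $\ell=2$. A recent preprint \cite{Op26} proves the blockwise Alperin weight conjecture, which determines the total number of characters in a block. So for a $2$-block the number of characters of positive height is now known, but their heights are not.

We determine these heights for the non-abelian defect groups with the smallest derived subgroup. If $D$ is a $2$-group with $|D'|=2$, then $|D:\Z(D)|=4^n$ for some $n\geq1$. Neither $n$ nor the rank of $\Z(D)$ is bounded.

\begin{theo}\label{Heights}
Let $B$ be a $2$-block of a finite group $G$ with defect group $D$, where $|D'|=2$ and $|D:\Z(D)|=4^n$. Let $b$ be its Brauer correspondent in $\N_G(D)$.
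\begin{enumerate}[label=(\alph*)]
\item Every character in $\Irr(B)$ has height $0$ or $n$.
\item There is a height preserving bijection $\Irr(B)\to\Irr(b)$.
\end{enumerate}
\end{theo}

Applying this to the blocks of all chain stabilizers gives our main result.

\begin{theo}\label{Main}
Dade's projective conjecture and Robinson's ordinary weight conjecture hold for every $2$-block of a finite group whose defect groups have derived subgroup of order two.
\end{theo}

\begin{cor}\label{Extra}
A block $B$ with extraspecial defect group of order $2^{2n+1}\geq32$ has exactly $l(B)$ characters of positive height, and all of them have height $n$.
\end{cor}

Several families with $n=1$ were treated before: $D_8$ and $Q_8$ by Brauer and Olsson, and their products with cyclic groups and the minimal non-abelian $2$-groups by Sambale and by Eaton--K\"ulshammer--Sambale. See \cite{Sa14} for these and for further groups of small order. For odd primes, An and Eaton \cite{AE11} studied blocks of quasi-simple groups with extraspecial defect groups. The first steps of our reduction follow \cite{EKKS}, and the cancellation of chains is the method of Kn\"orr and Robinson \cite{KR89}.

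These results fall short of Conjecture~\ref{Dade} in general, and they say nothing about odd primes. They depend on the classification of finite simple groups and on the preprint \cite{Op26}. For $n=1$ they follow quickly from the theorems quoted in Section~\ref{Notation}, so most of the work concerns $n\geq2$.

\subsection*{Structure of the paper}
Section~\ref{Notation} fixes notation and states the main results we quote. In Section~\ref{Local} we analyse the fusion system and show that $B$ and $b$ have equally many characters. Section~\ref{Global} reduces Theorem~\ref{Heights}(a) to quasi-simple groups, which are treated in Section~\ref{Simple}. The proofs are completed in Section~\ref{Verify}.

\section{Notation}\label{Notation}

\subsection{Blocks and characters}
From now on all blocks are $2$-blocks, and $\FF$ is an algebraic closure of $\FF_2$. We refer to \cite{Na98} for block theory and to \cite{AKO} for fusion systems.

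A character $\chi\in\Irr(G)$ has \emph{defect} $j$ if $2^j\chi(1)_2=|G|_2$. If its block has defect groups of order $2^d$, its \emph{height} is $d-j$. For a block, or a set of blocks, $B$ we put $k(B)=|\Irr(B)|$ and $l(B)=|\IBr(B)|$. We write $k_0(B)$ for the number of characters of height zero and $k^j(B)$ for the number of defect $j$. Adding ``$\mid\lambda$'' restricts a count to the characters lying over $\lambda$.

Let $B$ be a block of $G$ with idempotent $1_B\in\FF G$. For $H\leq G$ let $1_B|_H\in\Z(\FF H)$ be obtained by deleting the coefficients outside $H$. We let $B_H$ be the set of blocks of $H$ whose central character does not vanish on $1_B|_H$. If $c$ is a block of $H$ and $c^G$ is defined, then $c\in B_H$ if and only if $c^G=B$. More generally, if $c$ is a block of $Y\leq H$ and $c^H$ is defined, then
\begin{equation}\label{trans}
c\in B_Y\iff c^H\in B_H.
\end{equation}

For a central $2$-subgroup $Z$ of $G$, let $\cN(G,Z)$ be the set of chains $\sigma=(Z=P_0<\dots<P_m)$ of $2$-subgroups with all $P_i$ normal in $P_m$. We put $|\sigma|=m$ and write $H_\sigma$ for the stabilizer of $\sigma$ in $H\leq G$. As $P_m\C_G(P_m)\leq G_\sigma\leq\N_G(P_m)$, every block of $G_\sigma$ induces to $G$.

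\subsection{Weights}
Let $B$ have defect group $D$ and fusion system $\cF$. Each $\cF$-centric subgroup $Q$ carries a K\"ulshammer--Puig class $\alpha\in H^2(X,\FF^\times)$, where $X=\Out_\cF(Q)$. Write $\pi(A)$ for the number of projective simple modules of an algebra $A$, and $\Irr^j(Q)$ for the characters of $Q$ of defect $j$. Set
$$w_Q(j)=\sum_{\sigma\in\cN(X,1)/X}(-1)^{|\sigma|}\sum_{\mu\in\Irr^j(Q)/X_\sigma}\pi(\FF_\alpha X_{\sigma,\mu}),\qquad w_Q=\sum_jw_Q(j).$$
The \emph{ordinary weight conjecture} \cite{Ro04} asserts that $k^j(B)=\sum_Qw_Q(j)$ for all $j$, where $Q$ runs over the $\cF$-classes of centric radical subgroups. By \cite{Ku85}, the Brauer correspondent $b$ of $B$ satisfies
\begin{equation}\label{normal}
k^j(b)=w_D(j).
\end{equation}

\subsection{Known results}

\begin{theorem}\label{known}
Let $B$ be a $2$-block of a finite group $G$ with defect group $D$ and Brauer correspondent $b$.
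\begin{enumerate}[label=(\alph*)]
\item If $D$ is abelian, then all characters of $B$ have height zero.
\item If $D$ is non-abelian and $\chi\in\Irr(B)$ has defect $j$, then $2^j>|\Z(D)|$.
\item We have $k_0(B\mid\lambda)=k_0(b\mid\lambda)$ for every central $2$-subgroup $Z$ of $G$ and $\lambda\in\Irr(Z)$.
\item If $D\neq1$, then $\sum_{\sigma\in\cN(G,1)/G}(-1)^{|\sigma|}l(B_{G_\sigma})=0$.
\item We have $k(B)=\sum_Qw_Q$, summed over the $\cF$-classes of centric radical subgroups.
\end{enumerate}
\end{theorem}

Part (a) is the main theorem of \cite{KM13}. Part (b) is Robinson's conjecture on defects, proved in \cite{FLLMZ,KM23}. Part (c) follows from \cite{Ru25} and \cite[Theorem B]{NS14}. Parts (d) and (e) are consequences of Alperin's weight conjecture \cite[Theorem 1.1]{Op26}, by \cite[Theorem 3.8]{KR89} and by \cite{Ro96,KLLS} respectively.

\section{Local characters}\label{Local}

\subsection{The defect group}\label{group}
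Let $D$ be a $2$-group with $D'=\langle z\rangle$ of order two. Then $z$ and all squares are central, and the commutator map makes $D/\Z(D)$ a symplectic space over $\FF_2$. We write $2n(D)$ for its dimension, and put $n(D)=0$ for abelian groups. The irreducible characters of $D$ have degree $1$ or $2^{n(D)}$. We record two consequences of the symplectic structure.

If $|D:D_0|=2$, then $n(D_0)$ equals $n(D)-1$ or $n(D)$, according to whether $D_0$ contains $\Z(D)$ or not.

If $\C_D(R)\leq R\leq D$ and $|D:R|=2^m$, then $\Z(R)/\Z(D)$ is the orthogonal space of $R/\Z(D)$ and has dimension $m$. Hence
\begin{equation}\label{centric}
n(R)=n(D)-m.
\end{equation}

\begin{lemma}\label{fusion}
Let $\cF$ be a saturated fusion system on $D$, where $|D'|=2$.
\begin{enumerate}[label=(\alph*)]
\item If $n(D)\geq2$, then $D$ is normal in $\cF$. In particular, $\Aut_D(Q)$ is a normal Sylow $2$-subgroup of $\Aut_\cF(Q)$ for every $Q\leq D$.
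\item If $n(D)=1$ and $Q<D$ is centric radical, then $Q$ is abelian. Moreover $\Aut_\cF(Q)=S\times C$ with $S\cong\mathfrak S_3$ and $|C|$ odd, and this group preserves a decomposition $Q=V\times Q_0$. Here $V$ is a Klein four group, $S$ acts faithfully on $V$ and trivially on $Q_0$, and $C$ acts trivially on $V$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Q<D$ be centric radical. It contains $z$, so it is normal in $D$. If $Q$ were non-abelian, then $z\in\Phi(Q)$ and $D$ would act trivially on $Q/\Phi(Q)$. This would give $1\neq\Out_D(Q)\leq\Op_2(\Out_\cF(Q))$. So $Q$ is abelian, and by \eqref{centric} the Sylow $2$-subgroup $P=\Aut_D(Q)$ of $X=\Aut_\cF(Q)$ has order $2^{n(D)}$.

Every involution $s\in X$ is conjugate into $P$. It therefore has the form
$$s(x)=x\,z_s^{f_s(x)},$$
where $z_s\in Q$ is an involution and $f_s\colon Q\to\mathbb Z/2$ is a homomorphism with $f_s(z_s)=0$. If $s,t$ are involutions with $f_s(z_t)=0$, then both act trivially on the factors of $1<\langle z_t\rangle\leq\langle z_s,z_t\rangle\leq Q$. Thus
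\begin{equation}\label{transv}
f_s(z_t)=1\quad\text{whenever $\langle s,t\rangle$ is not a $2$-group.}
\end{equation}

(a) Suppose that $Q$ is essential. Choose a strongly $2$-embedded subgroup $M\geq P$ of $X$ and an involution $t\notin M$. By \eqref{transv}, $f_s(z_t)=1$ for all $1\neq s\in P$. With $f_1=0$, the map $s\mapsto f_s(z_t)$ is a homomorphism on $P$, so $|P|=2$. Hence for $n(D)\geq2$ there are no essential subgroups, and $D$ is normal in $\cF$ by Alperin's fusion theorem. Then every $\Aut_\cF(Q)$ is obtained by restriction from a subgroup of $\Aut_\cF(D)$, whose Sylow $2$-subgroup $\Aut_D(D)$ is normal.

(b) Now $|P|=2$ and $\Op_2(X)=1$. So $X$ has distinct involutions $s,t$, and \eqref{transv} applies to any two distinct involutions. In particular $z_{sts}=s(z_t)=z_sz_t$. An involution $r\notin\{s,t,sts\}$ would satisfy $1=f_r(z_{sts})=f_r(z_s)+f_r(z_t)=0$. So $X$ has exactly three involutions, and they generate a normal subgroup $S\cong\mathfrak S_3$. Since $\mathfrak S_3$ is complete, $X=S\times C$ with $C=\C_X(S)$ of odd order.

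The group $S$ acts faithfully on $V=[Q,S]=\langle z_s,z_t\rangle$, and $C$ fixes $z_s$ and $z_t$. Coprime action gives $Q=V\times Q_0$ with $Q_0=\C_Q(\Op_3(S))$. Finally $[Q_0,S]\leq V\cap Q_0=1$.
\end{proof}

\subsection{The number of characters}

\begin{proposition}\label{count}
Let $B$ be a block with defect group $D$, where $|D'|=2$, and with Brauer correspondent $b$. Then $w_Q(j)=0$ for all $j$ and all centric radical $Q<D$. Moreover $k(B)=k(b)$.
\end{proposition}

\begin{proof}
For $n(D)\geq2$ there is no such $Q$, by Lemma~\ref{fusion}(a). Let $n(D)=1$ and use the notation of Lemma~\ref{fusion}(b). As $Q$ is abelian, only one value of $j$ contributes to $w_Q$. The two classes of chains have stabilizers $S\times C$ and $\langle s\rangle\times C$, for an involution $s\in S$. The class $\alpha$ is inflated from $C$, because $H^2(S,\FF^\times)=1$ and $|S/S'|=2$. Hence
$$w_Q=\Big(\sum_{\mu\in\Irr(V)/S}\pi(\FF S_\mu)-\sum_{\mu\in\Irr(V)/\langle s\rangle}\pi(\FF\langle s\rangle_\mu)\Big)\sum_{\nu\in\Irr(Q_0)/C}\pi(\FF_\alpha C_\nu).$$
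The first sum in the bracket is $1$, coming from the trivial character. The second is also $1$, coming from the unique regular orbit. So $w_Q=0$. Now Theorem~\ref{known}(e) and \eqref{normal} give $k(B)=w_D=k(b)$.
\end{proof}

\section{Global characters}\label{Global}

In this section and the next we prove the following form of Theorem~\ref{Heights}(a).

\begin{theorem}\label{two}
If a block has a defect group $D$ with $|D'|\leq2$, then each of its characters has height $0$ or $n(D)$.
\end{theorem}

\subsection{A minimal counterexample}
Let $(G,B)$ be a counterexample for which the pair $(|G:\Op_{2'}(\Z(G))|,|G|)$ is lexicographically minimal. Then the theorem holds for all proper subgroups of $G$. Let $D$ be a defect group of $B$, let $\cF$ be its fusion system and put $n=n(D)$. By Theorem~\ref{known}(a),(b) we have $n\geq2$, so Lemma~\ref{fusion}(a) applies.

The Fong--Reynolds correspondence preserves heights and defect groups. Hence $B$ covers a unique block of each $N\lhd G$, and $D\cap N$ is a defect group of that block.

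Suppose that this block is nilpotent, and enlarge $N$ to contain $\Op_{2'}(\Z(G))$. By \cite{KP90}, $B$ is Morita equivalent over a $2$-adic ring to a block, with defect group isomorphic to $D$, of a central $2'$-extension of a group of order $|G:N|\,|D\cap N|$. Such an equivalence preserves heights, so minimality forces $N=(D\cap N)\times\Op_{2'}(\Z(G))$.

In particular $\Op_{2'}(G)$ is central. Let $L_1,\dots,L_t$ be the components of $G$, let $E$ be their product and put $D_i=D\cap L_i$. The block of $L_i$ below $B$ has defect group $D_i$. It is not nilpotent, since otherwise $B$ would cover a nilpotent block of the normal closure of $L_i$. Hence $D_i/\Op_2(L_i)$ is not cyclic.

\begin{lemma}\label{solvable}
We have $t\geq1$, and $G/E$ is solvable.
\end{lemma}

\begin{proof}
Let $Q=\Op_2(G)$. The block of $\C_G(Q)$ covered by $B$ is $G$-stable, so $G/\C_G(Q)=\Aut_\cF(Q)$. This group has a normal Sylow $2$-subgroup and is therefore solvable.

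If $t=0$, then $\C_G(Q)=\Z(Q)\times\Op_{2'}(\Z(G))$. So $G$ has a normal Sylow $2$-subgroup, which must be $D$. By Clifford theory all heights are then $0$ or $n$, a contradiction.

Let $K$ be the kernel of the action of $G$ on its components. If $x\in D$ moved $L_i$, then the commutators $[y,x]$, for $y$ in a transversal of $\Op_2(L_i)$ in $D_i$, would be at least four distinct elements of $D'$. So $D\leq K$. Also $\C_G(D)\leq K$, because no $D_i$ is central in $L_i$. The Frattini argument gives $G=K\N_G(D,e)$ for a maximal $B$-Brauer pair $(D,e)$. Hence $G/K$ is a quotient of the inertial quotient, and has odd order.

The group $K/E\C_G(E)$ is solvable by Schreier's conjecture. Finally, $\C_G(E)\cap\C_G(Q)$ centralizes the generalized Fitting subgroup and so is abelian. Thus $\C_G(E)$ is solvable as well.
\end{proof}

\subsection{Normal subgroups of prime index}
For a subgroup of index two we must decide which of its characters are $G$-stable. Proposition~\ref{count} lets us do this by counting.

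\begin{proposition}\label{index}
We have $G=E$.
\end{proposition}

\begin{proof}
Otherwise Lemma~\ref{solvable} gives a normal subgroup $N\geq E$ of prime index. Let $c$ be the block of $N$ covered by $B$. If the index is odd, then $c$ has defect group $D$ and the same set of heights as $B$, contrary to minimality.

So $|G:N|=2$. Then $B$ is the only block covering $c$, and the defect group $D_0=D\cap N$ of $c$ has index two in $D$. By \ref{group} we have $n_0:=n(D_0)\in\{n-1,n\}$, so $n_0\geq1$.

A $G$-stable character of $c$ of height $h$ has two extensions, both of height $h$. Any other character of height $h$ induces to an irreducible character of height $h+1$. Let $s$ be the number of $G$-stable characters of $c$, and $s_0$ the number of those of height zero. Then
\begin{equation}\label{stable}
k(B)=2s+\tfrac12\big(k(c)-s\big),\qquad k_0(B)=2s_0.
\end{equation}

The subgroup $H=\N_G(D_0)$ is proper, as $D_0\cap L_1$ is not central in $L_1$. Let $\tilde c$ be the Brauer correspondent of $c$ in $H\cap N$, and $\tilde B$ the unique block of $H$ covering it. By the Harris--Kn\"orr theorem \cite[Theorem 9.28]{Na98}, $\tilde B^G=B$ and we may assume that $D$ is a defect group of $\tilde B$. Since $\N_G(D)\leq H$, the blocks $B$ and $\tilde B$ have the same Brauer correspondent. By Proposition~\ref{count} and Theorem~\ref{known}(c), the invariants $k$ and $k_0$ agree for $B$ and $\tilde B$, and also for $c$ and $\tilde c$. By \eqref{stable}, the numbers $s$ and $s_0$ are the same for $c$ and $\tilde c$.

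Theorem~\ref{two} holds for $c$, $\tilde c$ and $\tilde B$. As $n\geq2$, the block $\tilde B$ has no character of height one. So all height zero characters of $\tilde c$ are $H$-stable. Its other characters have height $n_0$. They are all $H$-stable if $n_0=n$, since $\tilde B$ has no character of height $n+1$. None of them is $H$-stable if $n_0=n-1$, since $\tilde B$ has no character of height $n-1$.

Consequently $s_0=k_0(c)$, while $s=k(c)$ if $n_0=n$ and $s=s_0$ if $n_0=n-1$. In both cases the characters of $B$ above those of height zero in $c$ have height zero, and all others have height $n$. So $B$ is not a counterexample.
\end{proof}

\begin{proposition}\label{qs}
The group $G$ is quasi-simple.
\end{proposition}

\begin{proof}
Suppose that $t\geq2$. Then $D$ is the central product of the $D_i$, so $n=\sum_in(D_i)$. A character $\chi\in\Irr(B)$ is a product of characters $\theta_i\in\Irr(L_i)$, and its height is the sum of their heights. By minimality $\theta_i$ has height $0$ or $n(D_i)$. Since $B$ is a counterexample, at least two of the $D_i$ are non-abelian. Both contain $z$, so $z\in\Z(G)$.

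If $z\in\ker\chi$, then $\chi$ has height zero by Theorem~\ref{known}(a) for $G/\langle z\rangle$. Suppose that $z\notin\ker\chi$ and that $D_i$ is non-abelian. Height zero characters of a block with normal defect group $D_i$ have $D_i'=\langle z\rangle$ in their kernel. So Theorem~\ref{known}(c) shows that $\theta_i$ has positive height, namely $n(D_i)$. Hence $\chi$ has height $n$. Again $B$ is not a counterexample.
\end{proof}

\section{Blocks of quasi-simple groups}\label{Simple}

We keep the minimal counterexample $(G,B)$. Put $S=G/\Z(G)$ and $\bar G=G/\Op_2(G)$. Then $\bar D=D/\Op_2(G)$ is a defect group of a block of $\bar G$. As $n\geq2$,
\begin{equation}\label{big}
|D|\geq32,\qquad|\bar D'|\leq2,\qquad\text{and $\bar D$ maps onto $D/\Z(D)\cong C_2^{2n}$.}
\end{equation}

\subsection{Reduction to groups of Lie type}

\begin{lemma}\label{maximal}
The block $B$ does not have maximal defect.
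\end{lemma}

\begin{proof}
Suppose that $\bar D$ is a Sylow $2$-subgroup of $S$. If $z\notin\Op_2(G)$, then $n(\bar D)=n$. By Lemma~\ref{fusion}(a) the image of $z$ is an isolated involution of $S$, contradicting Glauberman's $\Z^*$-theorem. If $z\in\Op_2(G)$, then $\bar D$ is abelian of order at least $16$. Walter's theorem gives $S\cong\mathrm{SL}_2(2^a)$ with $a\geq4$. This group has trivial Schur multiplier, which is again a contradiction.
\end{proof}

\begin{lemma}\label{Lie}
We have $G=\bG^F/Z_0$ for a central subgroup $Z_0$, where $\bG$ is a simple, simply connected algebraic group and $F$ is a Frobenius endomorphism defining an $\FF_q$-structure with $q$ odd.
\end{lemma}

\begin{proof}
First let $S$ be sporadic, the Tits group, or one of $\mathfrak A_6$, $\mathfrak A_7$, $\mathrm{PSU}_4(3)$, $\Omega_7(3)$, $G_2(3)$. The last five are the simple groups whose Schur multiplier has an exceptional part of odd order. The defects of blocks can be read from the character tables \cite{Atlas}, see also \cite{La78}. A block of $\bar G$ of non-maximal defect has defect at most $4$, and at most $3$ if the multiplier of $S$ has even order. The only exception is a block of $Ly$, whose defect group is a Sylow $2$-subgroup of $2.\mathfrak A_8$. All these cases contradict \eqref{big}.

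For the other alternating groups, $\bar D$ is a Sylow $2$-subgroup of some $\mathfrak A_{2w}$. Its order is at most $8$ if $w\leq3$, and its derived subgroup has order greater than two if $w\geq4$.

For the other groups of Lie type in characteristic two, every block of $\bar G$ has maximal defect or defect zero, see \cite[Theorem 6.18]{CE}. The groups ${}^2G_2(q)$ have Sylow $2$-subgroups of order $8$. All remaining groups are as stated.
\end{proof}

\subsection{Isolated blocks}
Let $\hat B$ be the block of $\bG^F$ dominating $B$. It lies in the union of Lusztig series $\mathcal E_2(\bG^F,s)$, for a semisimple element $s$ of odd order in the dual group.

\begin{lemma}\label{isolated}
The element $s$ is isolated, and $\bG^F$ is of exceptional type or of type ${}^3D_4$.
\end{lemma}

\begin{proof}
Suppose that $s$ is not isolated. The component group of its centralizer has odd order and so is cyclic. By \cite[Theorem 7.7]{BDR}, $\hat B$ is Morita equivalent to a block of a proper subgroup $N\geq\Z(\bG^F)$, and the two blocks have a common defect group. The equivalence is induced by the cohomology of a Deligne--Lusztig variety, so it preserves the central characters of $\Z(\bG^F)$ as well as heights. Thus $N/Z_0<G$ has a block with the same defect group and heights as $B$, contrary to minimality.

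In the classical types the only isolated element of odd order is $s=1$, and $\mathcal E_2(\bG^F,1)$ is the principal block \cite[Theorem 21.14]{CE}. This is excluded by Lemma~\ref{maximal}.
\end{proof}

The remaining blocks were determined by Enguehard \cite{En00} for $s=1$, and by Kessar and Malle \cite[Theorem 1.2 and Sections 3--6]{KM13} for $s\neq1$. We use the following part of their results. Let $e$ be the order of $q$ modulo $4$. To the non-principal isolated block $\hat B$ one can attach an $e$-cuspidal pair $(\bL,\xi)$ such that $A=\Z(\bL)^F_2$ and $W=\N_{\bG^F}(\bL,\xi)/\bL^F$ have these properties.
\begin{enumerate}[label=(\roman*)]
\item We have $\C_{\bG^F}(A)=\bL^F$, and $A$ together with the block of $\xi$ is a $\hat B$-Brauer pair.
\item A defect group $\hat D$ of $\hat B$ has a series $A\lhd P\lhd\hat D$. Here $P/A$ is isomorphic to a Sylow $2$-subgroup of $\bL^F/A[\bL,\bL]^F$, and $\hat D/P$ to a Sylow $2$-subgroup of $W$.
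\item If $\dim\Z(\bL)\geq2$, then either $W$ has no normal Sylow $2$-subgroup, or $4$ divides $|W|$ and $\bG$ is not of type $E_7$.
\end{enumerate}
Property (iii) is read from the relative Weyl groups in their tables, taking for each block the first pair listed. The second alternative is needed only in types $F_4$, $E_6$, ${}^2E_6$ and $E_8$.

\begin{proof}[Proof of Theorem~\ref{two}]
Let $Z_1$ be the $2$-part of $Z_0$, so that we may identify $D$ with $\hat D/Z_1$.

Suppose that $\dim\Z(\bL)\leq1$. Then $\Z(\bL)/\Z(\bG)$ and $\bL/[\bL,\bL]$ are tori of dimension at most one, and $|W|\leq2$. By (ii), $\hat D/\Z(\bG^F)_2$ is generated by three elements. So is its quotient $D/\Z(D)$, contradicting \eqref{big}.

Hence $\dim\Z(\bL)\geq2$. Let $\hat\cF$ be the fusion system of $\hat B$. By (i) we may regard $W$ as a subgroup of $\Aut_{\hat\cF}(A)$. Lemma~\ref{fusion}(a), applied to $\hat\cF/Z_1$, shows that the image of $W$ in $\Aut(A/Z_1)$ has a normal Sylow $2$-subgroup. The kernel is a $2$-group, since it acts trivially on $Z_1$ and on $A/Z_1$. So $W$ has a normal Sylow $2$-subgroup $W_2$. By (iii), $|W_2|\geq4$ and $\bG$ is not of type $E_7$. Thus $Z_1=1$, and Lemma~\ref{fusion}(a) gives $W_2\leq\Aut_D(A)$. Therefore $|[A,W_2]|\leq2$.

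Let $\bT$ be the Sylow $\Phi_e$-torus of $\Z^\circ(\bL)$, and $Y$ its cocharacter lattice. As $\bL=\C_\bG(\bT)$, the group $W$ acts faithfully on $Y$. By the choice of $e$, the $4$-torsion subgroup $Y/4Y$ of $\bT$ lies in $A$.

Let $1\neq w\in W_2$. Since $[Y/4Y,w]$ has order at most two, we can write $w=1-2\varepsilon$ with $\varepsilon\in\operatorname{End}(Y)$. Then $w^2\equiv1\pmod4$, so $w^2=1$ by Minkowski's lemma and $\varepsilon$ is an idempotent. The order of $[Y/4Y,w]$ is $2^{\operatorname{rank}\varepsilon}$. Hence $\varepsilon$ has rank one and $\det w=-1$. So the determinant is injective on $W_2$, contradicting $|W_2|\geq4$.
\end{proof}

\section{Verifying Dade's conjecture}\label{Verify}

Let $G$ again be an arbitrary finite group. Fix $Z$, $\lambda$ and $B$ as in Conjecture~\ref{Dade} with $\ell=2$, and write $\cN=\cN(G,Z)$. We pass freely between a sum over $\cN/G$ and the sum over $\cN$ with weights $|G_\sigma|/|G|$.

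\subsection{Cancellation of chains}
The three lemmas below hold for all $2$-blocks. They are variants of arguments in \cite{KR89,Da94,Ro96}, and we include proofs of the forms we need.

\begin{lemma}\label{cancel}
Let $U$ be a normal $2$-subgroup of $M\leq G$ with $Z<U$. For any integer-valued function $f$ on the subgroups between $U$ and $M$,
$$\sum_{\sigma\in\cN,\ U\leq G_\sigma}(-1)^{|\sigma|}f(M_\sigma)=0.$$
\end{lemma}

\begin{proof}
By M\"obius inversion it suffices to show, for each $U\leq Y\leq M$, that the signed number of $Y$-stable chains in $\cN$ is zero. By \cite[Proposition 3.3]{KR89}, applied to $G/Z$, we may instead count all $Y$-stable chains of $2$-subgroups starting at $Z$. Given such a chain, let $i$ be maximal with $U\not\leq P_i$. Delete $P_iU$ if it is the next term, and insert it after $P_i$ otherwise. This is a sign-reversing involution.
\end{proof}

Write $k_0^j$ for the number of characters of height zero and defect $j$.

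\begin{lemma}\label{zero}
For every $j$ we have $\sum_{\sigma\in\cN/G}(-1)^{|\sigma|}k_0^j(B_{G_\sigma}\mid\lambda)=0$.
\end{lemma}

\begin{proof}
Let $H=G_\sigma$. The defect groups of the blocks in $B_H$ properly contain $Z$: for the trivial chain this is our hypothesis, and otherwise they contain the last term of $\sigma$. For a $2$-subgroup $R\lhd Y$ with $Z<R$, let $\kappa_R(Y)$ be the number of height zero characters over $\lambda$ in those blocks of $B_Y$ which have defect group $R$. Brauer's first main theorem, \eqref{trans} and Theorem~\ref{known}(c) give
$$|H|\,k_0^j(B_H\mid\lambda)=\sum_{Z<R\leq H,\ |R|=2^j}|\N_H(R)|\,\kappa_R(\N_H(R)).$$
Sum over $\sigma\in\cN$ with signs. The contribution of each $R$ vanishes by Lemma~\ref{cancel}, with $U=R$ and $M=\N_G(R)$.
\end{proof}

\begin{lemma}\label{total}
We have $\sum_{\sigma\in\cN/G}(-1)^{|\sigma|}k(B_{G_\sigma}\mid\lambda)=0$.
\end{lemma}

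\begin{proof}
For $H=G_\sigma$ and $v\in Z$ put $\tau_v(H)=\sum_{\chi\in\Irr(B_H)}\chi(v)/\chi(1)$. By orthogonality in $\Irr(Z)$ it suffices to prove that $\sum_{\sigma\in\cN}(-1)^{|\sigma|}|G_\sigma|\tau_v(G_\sigma)=0$ for each $v$.

The number $\tau_v(H)$ is the trace of translation by $v$ on the span of $\Irr(B_H)$. By Brauer's second main theorem and \eqref{trans}, this space is the direct sum of the spans of the sets $\IBr(B_{\C_H(u)})$, where $u$ runs over the classes of $2$-elements of $H$. The summand for $u$ is preserved if $uv=u^g$ for some $g\in H$, and translation then acts on it as conjugation by $g$. The other summands contribute nothing to the trace. Therefore
$$|H|\,\tau_v(H)=\sum_uf_u(H),\qquad\text{where}\quad f_u(Y)=\sum_{g\in Y,\ u^g=uv}\big|\IBr(B_{\C_Y(u)})^g\big|$$
and $u$ now runs over all $2$-elements of $H$.

Fix $u\notin Z$, and put $U=\langle u\rangle Z$ and $M=\{g\in G\mid u^g\in uZ\}$. If $u\in G_\sigma$, then $f_u(G_\sigma)=f_u(M_\sigma)$. So the contribution of $u$ vanishes by Lemma~\ref{cancel}.

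An element $u\in Z$ contributes only if $v=1$, and then it contributes $\sum_\sigma(-1)^{|\sigma|}|G_\sigma|\,l(B_{G_\sigma})$. The block $B$ dominates a unique block $\bar B$ of $G/Z$, which has positive defect. The image of $1_B|_H$ is $1_{\bar B}|_{H/Z}$, so $l(B_H)=l(\bar B_{H/Z})$. Hence this sum vanishes by Theorem~\ref{known}(d).
\end{proof}

\subsection{Proof of the main results}

\begin{proof}[Proof of Theorem~\ref{Heights}]
Part (a) is Theorem~\ref{two}, which applies to $b$ as well. Part (b) follows, since $k_0(B)=k_0(b)$ by Theorem~\ref{known}(c) and $k(B)=k(b)$ by Proposition~\ref{count}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}]
Let $B$ have defect group $D$ with $|D'|=2$, and write $|D|=2^d$ and $n=n(D)$. By Theorem~\ref{Heights}(b) and \eqref{normal} we have $k^j(B)=w_D(j)$ for all $j$. Together with Proposition~\ref{count} this is the ordinary weight conjecture.

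Now let $\sigma\in\cN$ and $c\in B_{G_\sigma}$, and choose a maximal $c$-Brauer pair $(R,f)$. The group $R$ contains the last term of $\sigma$, so $\C_G(R)\leq G_\sigma$. Thus $(R,f)$ is a $B$-Brauer pair in which $f$ has defect group $\Z(R)$. Such a pair is centric, so after conjugation $\C_D(R)\leq R\leq D$. Write $|D:R|=2^m$. By Theorem~\ref{two} and \eqref{centric}, every character of positive height in $c$ has defect
$$(d-m)-(n-m)=d-n,$$
independently of $\sigma$ and $c$.

For $j\neq d-n$, the sum in Conjecture~\ref{Dade} therefore involves only height zero characters, and it vanishes by Lemma~\ref{zero}. The total over all $j$ vanishes by Lemma~\ref{total}. Hence the sum for $j=d-n$ vanishes too.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Extra}]
An extraspecial $2$-group $D$ has a unique non-linear character. By Theorem~\ref{Heights} and \eqref{normal}, $B$ has $\pi(\FF_\alpha\Out_\cF(D))$ characters of positive height, all of height $n$. By Lemma~\ref{fusion}(a), $D$ is the only centric radical subgroup. So this is also the number of weights of $B$, which equals $l(B)$ by \cite{Op26}.
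\end{proof}

\end{document}
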